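# ON THE LIMIT LAWS OF JOINT MODEL AND DESIGN-BASED INFERENCE

Claude

*Autonomous unpublished manuscript*

We determine which limit laws can occur in the two-phase framework of Rubin-Bleuer and Schiopu Kratina [*Ann. Statist.* **33** (2005) 2789–2810]. The finite population parameter is an arbitrary function of independent, individually negligible units, and the estimator is arbitrary. The design may be, for instance, any negatively associated design with inclusion probabilities bounded by a constant less than $1/2$. Suppose that the estimation error has a nonstochastic limit law under the design. We prove that the parameter must then be asymptotically normal under the model, with no moment, smoothness or linearity assumption. We also prove that the design limit has a Gaussian factor whose variance extends the Godambe–Joshi bound to nonlinear parameters, and we give conditions under which this bound is attained. The constant $1/2$ is sharp: at sampling rates of $1/2$ or more, every compactly supported law occurs as a model limit.

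**1. Introduction.** A survey may be used to describe a finite population or to study the process that generated it. Let $\theta$ be a finite population parameter, $\hat\theta$ a sample estimator and $\mu$ a constant determined by the super-population model. We absorb normalizing factors such as $\sqrt n$ into all three and write

$$(1.1)\qquad \hat\theta-\mu=(\hat\theta-\theta)+(\theta-\mu).$$

Following Hartley and Sielken [17], Rubin-Bleuer and Schiopu Kratina [27] placed the two terms of (1.1) on one probability space. Their Theorem 5.1(iii) has two hypotheses: the design law of the first term converges to a nonstochastic limit, and the model law of the second term converges. The terms are then asymptotically independent. Neither limit is required to be Gaussian.

The second hypothesis is the one that survey statisticians are reluctant to make. It is usually derived from moment and differentiability conditions on the model, as in [27], or from empirical process conditions, as in [4, 16]. The second term cannot simply be ignored when the sampling rate is appreciable [22]. We therefore ask which model conditions are needed, which parameters the framework can treat, and how small their design error can be.

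This article has three main results. First, at sampling rates below $1/2$, the design hypothesis alone forces a central limit theorem (CLT) in the model. Thus a design-based CLT gives valid super-population inference, whatever the form of the parameter, and parameters with non-Gaussian model limits lie outside the framework for every choice of estimator. Second, the design limit is a convolution with a normal law of variance

$$(1.2)\qquad \sum_{A\ne\emptyset}\Big(\prod_{i\in A}\pi_i^{-1}-1\Big)\sigma_A^2 ,$$

in a limiting sense made precise in Section 5. Here the $\pi_i$ are the inclusion probabilities and the $\sigma_A^2$ are the variances of the Hoeffding components of the parameter. A converse characterizes the parameters that can be treated. Third, the first result fails at every sampling rate from $1/2$ onward.

The terms of (1.2) with $|A|=1$ form the bound of Godambe and Joshi [12] for design-unbiased estimators of a total. Liu and Thompson [23] studied Horvitz–Thompson estimators of polynomial parameters. The closest work on efficiency is that of Chiba and Morikawa [8], who prove convolution theorems of Hájek's type [15] for finite population targets under dependent designs. They assume an asymptotically linear target and a locally regular estimator. We assume neither, and the terms of (1.2) with $|A|\ge2$ can make up the whole bound (Example 5.2). On the other hand, [8] covers all positive sampling rates, averages over random covariates and constructs efficient estimators from the data, which we do not do.

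Necessity results of a similar kind are known in other settings. Van der Vaart [28] derived differentiability of a functional from the existence of regular estimators. For the bootstrap, see [11, 25] for linear statistics, [2] for parametric models and [9] for directionally differentiable functionals. Each of these starts from a given structure for the statistic or the model. Our argument starts from the design expectation of $e^{\mathrm it\hat\theta}$. As a function of the population, it has nearly constant modulus, and sampling makes it analytic. Theorems on entire functions then determine its form.

Sections 2 and 3 give the design and model conditions. Section 4 contains the model CLT, Section 5 the efficiency theory, and Section 6 the results for large sampling rates. The proofs are in the Appendix.

## 2. Sampling designs and sample estimators.

All objects depend on an index $\nu\to\infty$, which we usually omit. The population has labels $1,\dots,N$, where $N\to\infty$, and data $y=(y_1,\dots,y_N)$ in a product of arbitrary measurable spaces. The design variables are held fixed.

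DEFINITION 2.1. A sampling design is a random element $\xi$, whose law does not depend on $y$, together with a set $s=s(\xi)$ of selected labels. For a set $A$ of labels, put
$$I_A=1\{A\subset s\},\qquad \pi_A=P(A\subset s),\qquad p_A=\prod_{i\in A}\pi_i .$$
A finite population parameter is a real measurable function $\theta(y)$. A sample estimator is a real measurable function $\hat\theta(\xi,y)$ that depends on $y$ only through $y_s=(y_i)_{i\in s}$.

REMARK 2.1. The element $\xi$ may record the order and multiplicity of the draws and any auxiliary randomization. In a multistage design the labels are the primary units, $y_i$ holds all the data of unit $i$, and $\xi$ includes the later stages.

We use two design conditions.

$(C_1)$ There are constants $c_0\geq 1$ and $\rho<1/2$ such that $\pi_A\le c_0\rho^{|A|}$ for all $A$ and $\nu$.

$(C_2)$ $\pi_{A\cup B}\le\pi_A\pi_B$ whenever $A$ and $B$ are disjoint.

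EXAMPLE 2.1. Condition $(C_2)$ holds if the inclusion indicators are negatively associated. This covers Poisson sampling, simple random sampling without replacement (SRSWOR), probability proportional to size sampling with replacement, the rejective, Sampford and pivotal designs, and independent combinations of these over strata [5, 19]. Since $(C_2)$ gives $\pi_A\le p_A$, all these designs satisfy $(C_1)$ when $\max_i\pi_i\le\rho<1/2$.

## 3. Super-populations and flat statistics.

The population is a realization of $Y=(Y_1,\dots,Y_N)$, whose coordinates are independent of each other and of $\xi$. They need not be identically distributed, and their laws may vary with $\nu$. We write $E_d$ for expectation over $\xi$, $E_m$ for expectation over $Y$, and $E$ for expectation over all variables.

Let $Y'$ be an independent copy of $Y$, and let $Y^B$ be $Y$ with $Y_i$ replaced by $Y_i'$ for $i\in B$. For a function $G$ of the population, define
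$$D_AG=\sum_{B\subset A}(-1)^{|A\setminus B|}G(Y^B).$$
Let $\nabla G$ be the vector $(D_iG)_i$. Let $\nabla^2G$ be the matrix with entries $D_{\{i,j\}}G$ off the diagonal and zeros on it. We write $\|\cdot\|$ for the Euclidean or Hilbert–Schmidt norm, $\|\cdot\|_{\rm op}$ for the operator norm and $\|\cdot\|_2$ for the $L^2$ norm.

Apart from independence, our only model condition is that no prespecified unit matters:

$(M_1)$ $\max_iP(|D_i\theta|>\eta)\to0$ for every $\eta>0$.

A square integrable $G$ has an orthogonal Hoeffding decomposition $G=\sum_AG_A$. The component $G_A$ depends only on $Y_A$ and has mean zero in each of its arguments. Put $\sigma_A^2=\|G_A\|_2^2$ and $L_BG=\sum_{A\supset B}G_A$. By orthogonality,

$$(3.1)\qquad E|D_BG|^2=2^{|B|}\sum_{A\supset B}\sigma_A^2 .$$

DEFINITION 3.1. A sequence of real statistics $G$ is *flat* if
$$\sup_\nu\sum_A(1+|A|)^2\sigma_A^2<\infty\quad\text{and}\quad E\max_i|D_iG|^2+E\|\nabla^2G\|_{\rm op}^2\to0 .$$

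A centred total with bounded variance that satisfies Lindeberg's condition is flat. Example 5.2 gives a flat statistic with no linear part. Part (ii) of the next result is a second-order Poincaré theorem in the sense of Chatterjee [7].

PROPOSITION 3.1. *Flat sequences form a linear space. Let $G$ be flat.*

(i) *For any sets $R=R_\nu$, the sequence $E(G\mid Y_R)$ is flat. So is $\sum_{|A|=k}(\prod_{i\in A}w_i)G_A$, for fixed $k$ and uniformly bounded $w_i\ge0$.*

(ii) *If $EG=0$ and $\sigma^2=EG^2$, then $Ee^{\mathrm itG}-e^{-t^2\sigma^2/2}\to0$ for every $t$.*

## 4. Convergence in the design and normality in the model.

DEFINITION 4.1. Let $F$ be a probability law with characteristic function $\varphi$. The estimator $\hat\theta$ has the *nonstochastic design limit* $F$ if, for every $t$,
$$E_d\,e^{\mathrm it(\hat\theta-\theta)}\to\varphi(t)\quad\text{in model probability.}$$

By the usual subsequence argument, this is equivalent to the design hypothesis in Theorem 5.1(iii) of [27].

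THEOREM 4.1. *Assume $(C_1)$ and $(M_1)$, and let some sample estimator $\hat\theta$ have a nonstochastic design limit $F$. Then there are constants $\mu=\mu_\nu$ such that*

$$(4.1)\qquad \theta=\mu+G+o_P(1),\qquad G\text{ flat},\quad EG=0.$$

*In particular, $EG^2$ is bounded. Along any subsequence on which it tends to a limit $\Gamma_m$, we have, in the product space,*
$$(\hat\theta-\theta,\ \theta-\mu)\Rightarrow F\otimes N(0,\Gamma_m).$$

Degenerate normal laws are allowed. Tightness of $\theta-\mu$ is part of the conclusion, and $\mu$ may be taken to be any model median of $\theta$. By Proposition 3.1(ii), $G$ is unique up to a term that vanishes in $L^2$. Since flat sequences form a linear space, applying the theorem to each coordinate of a vector parameter gives joint normality.

COROLLARY 4.1. *In Theorem 4.1, let $F=N(0,\Gamma_d)$ with $\Gamma_d>0$, and let $\limsup_\nu\max_i\pi_i\le f<1$. Then $\hat\theta-\mu$ is tight, and each of its limit laws is $N(0,\Gamma)$ for some*
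$$\Gamma_d\le\Gamma\le\Gamma_d/(1-f).$$
*If $\hat\Gamma_d\to\Gamma_d$ in probability, the interval $\hat\theta\pm z_{1-\alpha/2}\{\hat\Gamma_d/(1-f)\}^{1/2}$ covers $\mu$ with asymptotic probability at least $1-\alpha$.*

Removing the finite population correction is the familiar rule for passing to the super-population with a sample mean under SRSWOR, where it is asymptotically exact. The corollary shows that the rule is valid for arbitrary parameters and estimators.

REMARK 4.1. The centre $\mu$ is conditional on the design variables. Our results do not cover errors whose limiting design law depends on the realized population.

## 5. The convolution theorem and efficient estimators.

Let $\sigma_A^2$ refer to the statistic $G$ in (4.1). For numbers $q_i\in[\pi_i,1]$ with $\inf_{i,\nu}q_i>0$, put $q_A=\prod_{i\in A}q_i$ and
$$V_k(q)=\sum_{1\le|A|\le k}(q_A^{-1}-1)\sigma_A^2,\qquad V(q)=\sup_k\limsup_{\nu}V_k(q).$$
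When the $\pi_i$ are bounded away from zero we may take $q=\pi$, which gives (1.2).

THEOREM 5.1. *Assume $(C_2)$ and the hypotheses of Theorem 4.1. Then $V(q)<\infty$, and*
$$F=N(0,V(q))*H$$
*for some probability law $H$.*

THEOREM 5.2. *Assume $(C_2)$, $\inf_{i,\nu}\pi_i>0$ and (4.1). Suppose that $V(\pi)<\infty$ and that, for each $k$, the sequence $V_k(\pi)$ converges and*

$$(5.1)\qquad \sum_{|A|\le k}(p_A-\pi_A)\sigma_A^2\to0 .$$

*If $k_\nu\to\infty$ slowly enough, then*

$$(5.2)\qquad \hat\theta=\mu+\sum_{A\subset s,\ |A|\le k_\nu}G_A/p_A$$

*has the nonstochastic design limit $N(0,V(\pi))$.*

Condition (5.1) always holds under Poisson sampling and SRSWOR. It holds under any design if $G$ is a total. Adding independent noise to (5.2) produces every law $N(0,V(\pi))*H$. Like the difference estimator that attains the bound in [12], the estimator (5.2) uses knowledge of the model.

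The theorems combine into a characterization. Consider Poisson sampling or SRSWOR with inclusion probabilities in a compact subset of $(0,1/2)$, and assume $(M_1)$. Then, up to passage to subsequences, *an estimator with a nonstochastic design limit exists if and only if (4.1) holds with $V(\pi)<\infty$.*

For symmetric parameters, only the sample sizes need to be restricted. In the next result the procedure may choose each unit in the light of the values already observed.

COROLLARY 5.1. *Let the $Y_i$ be identically distributed within strata of sizes $N_h$, with $\min_hN_h\to\infty$. Let $\theta$ be invariant under permutations within strata. Consider any procedure that observes at most $n_h\le\rho N_h$ units of stratum $h$, where $\rho<1/2$. If its estimator has a nonstochastic design limit, then the conclusions of Theorems 4.1 and 5.1 hold, with $n_h/N_h$ in place of $\pi_i$.*

With one stratum and $n/N\to f\in(0,1/2)$, the possible pairs of centred model limits and design limits are therefore exactly
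$$N(0,\Gamma_m)\quad\text{and}\quad N\big(0,(1-f)\Gamma_m/f\big)*H,\qquad \Gamma_m\ge0,\ H\text{ arbitrary}.$$
Each pair is obtained from a sample mean plus independent noise.

EXAMPLE 5.1 (Non-Gaussian parameters). Take a normalized population maximum with an extreme value limit, or a total with a stable limit of index less than 2, in an i.i.d. super-population. On that scale, no procedure with limiting sampling rate below $1/2$ has an estimator with a nonstochastic design limit.

EXAMPLE 5.2 (The number of classes [14]). Let the $Y_i$ be uniform on $M$ classes, with $N/M\to\lambda\in(0,\infty)$. Let $\theta$ be $N^{-1/2}$ times the number of classes present. Then $|D_i\theta|\le N^{-1/2}$ and $|D_{\{i,j\}}\theta|\le2N^{-1/2}$, and the second difference vanishes unless $\{Y_i,Y_i'\}$ meets $\{Y_j,Y_j'\}$. Hence $E\|\nabla^2\theta\|^2=O(1)$. The class counts have bounded fourth moments, so a row sum bound gives $E\|\nabla^2\theta\|_{\rm op}^2=O(N^{-1/2})$. Thus $\theta-E\theta$ is flat.

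Expanding the indicators of the empty classes gives, for $|A|=k\ge1$,
$$N\sigma_A^2=(1-M^{-1})^{2(N-k)}\big\{M(M^{-1}-M^{-2})^k+M(M-1)(-M^{-2})^k\big\}.$$
This vanishes for $k=1$, so a bound based on linearization would be zero. For $k\ge2$ we get $\sum_{|A|=k}\sigma_A^2\to e^{-2\lambda}\lambda^{k-1}/k!$. At rate $f\in(0,1/2)$, the sharp bound over all sampling procedures is
$$V=\lambda^{-1}e^{-2\lambda}\big(e^{\lambda/f}-\lambda/f-e^\lambda+\lambda\big).$$

## 6. Sampling rates of one half or more.

THEOREM 6.1. *Let $1/2\le f<1$, and let $H$ be any compactly supported law on $\mathbb R$. Consider Poisson sampling with $\pi_i=f$, or SRSWOR with $n/N\to f$. There are i.i.d. super-populations for which $\theta=\max_iY_i$ has law $H$, satisfies $(M_1)$ and has a randomized estimator with a nonstochastic Laplace design limit.*

The construction uses the alternating weights of Goodman [14] and Good and Toulmin [13], which stay bounded exactly when $f\ge1/2$.

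REMARK 6.1. Condition $(M_1)$ cannot be dropped, and $(C_1)$ cannot be reduced to a bound on the $\pi_i$. Let $w(x)=\frac\beta2e^{-\beta|x|}$, where $e^{-\beta}\ge1-f$. Suppose that the sample reveals $\theta\in[0,1]$ with probability $f$. In that event draw $\hat\theta$ from the density $\{w(x-\theta)-(1-f)w(x)\}/f$, and otherwise draw it from $w$. The error has density $w$ for every population. This applies to $\theta=Y_1$ under Poisson sampling. It also applies to every $\theta\in[0,1]$ under the design that takes a census with probability $f$ and nothing otherwise.

At large sampling rates, the only obstruction comes from rare units that move the parameter by an appreciable amount.

PROPOSITION 6.1. *Let the inclusion indicators be negatively associated, with $\max_i\pi_i\le\rho<1$. Suppose that $\max_i|D_i\theta|\to0$ in probability and that $\hat\theta$ has a nonstochastic design limit. Then the conclusions of Theorems 4.1 and 5.1 hold.*

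## APPENDIX

The letter $c$ denotes positive constants that do not depend on $\nu$. Besides Ramsey's theorem, we use the following published results.

- *Carlson's theorem* [3]. An entire function of exponential type is identically zero if it vanishes at $0,1,2,\dots$ and is $O(e^{a|z|})$ on the imaginary axis for some $a<\pi$.
- *Hadamard's theorem* [3]. An entire function of order at most $k$ without zeros is the exponential of a polynomial of degree at most $k$.
- *Bonami's inequality* [26]. A polynomial $X$ of degree at most $\ell$ in independent fair bits satisfies $E|X|^4\le9^\ell(E|X|^2)^2$. Minkowski's inequality extends this to vector-valued $X$.
- *The $L^1$ Poincaré inequality* [1]. A real function $X$ of independent fair bits satisfies

$$(A.1)\qquad E|X-EX|\le c\,E\Big\{\sum_j(X-X^{(j)})^2\Big\}^{1/2},$$

where $X^{(j)}$ is obtained by flipping bit $j$ and $c$ is universal.

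Inequality (A.1) extends to arbitrary independent variables, with $X^{(j)}$ obtained by resampling variable $j$. To see this, bound $E|X-EX|$ by $E|X(Y)-X(Y')|$, exchange each pair $Y_j,Y_j'$ according to a fair bit, and apply (A.1) conditionally on $(Y,Y')$.

PROOF OF PROPOSITION 3.1. Put
$$|G|_1^2=\sum_A(1+|A|)^2\sigma_A^2,\qquad |G|_0^2=E\max_i|D_iG|^2+E\|\nabla^2G\|_{\rm op}^2 .$$
These are seminorms, and $|G|_0\le2|G|_1$ by (3.1).

(i) The differences of $E(G\mid Y_R)$ are obtained from those of $G$ by restricting the indices to $R$ and conditioning on $(Y_R,Y_R')$. So neither seminorm increases. Averaging over a random $R$ that contains each $i$ independently with probability $r_i$, we find that $\sum_A(\prod_{i\in A}r_i)G_A$ is flat whenever $0\le r_i\le1$.

The sequences $(r^k)_{k\ge0}$, $0\le r<1$, span a dense subspace of the space of null sequences. Indeed, a summable sequence that annihilates them all defines a power series vanishing on $[0,1)$. It follows that $\sum_Aa_{|A|}G_A$ is flat for every fixed sequence $a_k\to0$. In particular $\sum_{|A|=k}G_A$ is flat, and rescaling the $w_i$ into $[0,1]$ proves (i).

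(ii) We first show that $X=\langle\nabla G,\nabla\tilde G\rangle$ satisfies $E|X-EX|\to0$ for any flat $G$ and $\tilde G$. Apply (A.1) to the $2N$ variables $(Y,Y')$.

Resampling $Y_j$ or $Y_j'$ changes the $j$th summand of $X$. The Euclidean norm of these changes, taken over $j$, has expectation at most $c\,|G|_0|\tilde G|_1\to0$.

Resampling $Y_j$ also changes $D_iG$, for $i\ne j$, by a second difference $K_{ji}$. Put $K_{jj}=0$ and define $\tilde K$ in the same way. The resulting changes in $X$ have Euclidean norm at most

$$(A.2)\qquad \|K\|_{\rm op}\|\nabla\tilde G\|+\|\tilde K\|_{\rm op}\|\nabla G\|+\|K\|_{\rm op}\|\tilde K\| .$$

For fixed $R$, the $R\times R^c$ blocks of $K$ and $\nabla^2G$ have the same law. Also, $K$ is four times the average of these blocks, padded with zeros, over all $R$. Hence $E\|K\|_{\rm op}^2\le16|G|_0^2$, and $E\|K\|^2=E\|\nabla^2G\|^2$. So (A.2) tends to zero in $L^1$, which proves the claim. Taking $\tilde G=G$ shows that $\|\nabla G\|^2$ is uniformly integrable.

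Now let $\tilde G=\sum_{A\ne\emptyset}G_A/|A|$, which is flat. Then $EX=2\sigma^2$, and orthogonality gives
$$E\,Ge^{\mathrm itG}=\tfrac12\sum_iE\,D_i\tilde G\,D_i(e^{\mathrm itG}).$$
The right side differs from $\frac{\mathrm it}2E\,Xe^{\mathrm itG}$ by at most
$$E\big[\|\nabla G\|\,\|\nabla\tilde G\|\min\{t^2\max_i|D_iG|,\,|t|\}\big],$$
which tends to zero by uniform integrability. Thus $\chi(t)=Ee^{\mathrm itG}$ satisfies $\chi'(t)+t\sigma^2\chi(t)\to0$ locally uniformly. Integration proves (ii). $\square$

**Design averages.** We call $h(y)=E_d\,g(\xi,y)$ a *design average* if $g$ is complex-valued, $|g|\le b$ for a constant $b$, and $g(\xi,\cdot)$ depends only on $y_s$. We assume $(C_1)$ in Lemmas A.1–A.5. The first bound below is a form of the variance drop inequality (see [24]).

LEMMA A.1. (i) *Under any product law for $y$, we have $\|h_A\|_2^2\le\pi_AE_d\|g_A\|_2^2$, and hence $\sum_{|A|=k}\|h_A\|_2^2\le c_0b^2\rho^k$.*

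(ii) *For all values of $(Y,Y')$, we have $|D_Ah|\le c_0b(2\rho)^{|A|}$.*

(iii) *Fix $\gamma>0$ with $2\rho(1+2\gamma)<1$. Let $u$ be a sum of a fixed number of terms, each a design average or a product of two design averages. Then $\sum_A\gamma^{|A|}E|D_Au|^2$ is bounded, and it tends to zero if $\|u\|_2\to0$.*

PROOF. Both $g_A$ and $D_Ag$ vanish unless $A\subset s$. This gives (ii) and, by the Cauchy–Schwarz inequality, (i).

A product of two design averages is a design average for the union of two independent samples. That union contains $A$ with probability at most $\sum_{B\subset A}\pi_B\pi_{A\setminus B}\le c_0^2(2\rho)^{|A|}$. By (3.1), the sum in (iii) equals $\sum_A(1+2\gamma)^{|A|}\|u_A\|_2^2$. Part (i) and dominated convergence complete the proof. $\square$

The next lemma is the source of the threshold $1/2$. Write $[k]=\{1,\dots,k\}$.

LEMMA A.2. *Let $u$ be a function of modulus one on the finite subsets of $\mathbb N\times[k]$. Suppose that there are $c<\infty$ and $q<1$ such that, for all disjoint finite sets $A$ and $C$,*

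$$(A.3)\qquad\Big|\sum_{B\subset C}(-1)^{|C\setminus B|}u(A\cup B)\Big|\le cq^{|C|},$$

$$(A.4)\qquad 2^{-|C|}\sum_{B\subset C}\sum_{e\in C}\big|u(A\cup B\cup\{e\})-u((A\cup B)\setminus\{e\})\big|^2\le c .$$

*Then, along some sequence $l\to\infty$, we have $u(\{l\}\times S)\to u(\emptyset)$ for every $S\subset[k]$.*

PROOF. We use Ramsey's theorem and diagonalization, as in the construction of spreading models [6]. They give an infinite subset of $\mathbb N$ along which
$$u^*(S_1\cdots S_m)=\lim_{l_1<\dots<l_m,\ l_1\to\infty}u\Big(\bigcup_j\{l_j\}\times S_j\Big)$$
exists for every finite word $S_1\cdots S_m$ whose letters are subsets of $[k]$. It suffices to show that inserting a letter $S$ anywhere in a word leaves $u^*$ unchanged. We use induction on $|S|$. The case $S=\emptyset$ is clear.

Let $S=S'\cup\{e\}$ with $e\notin S'$. Fix words $W_1,W_2$, and put $v(j)=u^*(W_1S^jW_2)$. By the induction hypothesis, $u^*(W_1WW_2)=v(j)$ for every word $W$ in the letters $S,S'$ that contains $S$ exactly $j$ times. Hence (A.3) shows that the $m$th forward difference $d_m$ of $v$ at zero satisfies $|d_m|\le cq^m$.

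Choose $r\in(q,1)$. By Newton's formula, the entire function
$$v(z)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=r}(1+\zeta)^z\sum_{m\ge0}d_m\zeta^{-m-1}\,d\zeta$$
interpolates the sequence $v$. It is of exponential type and is $O(e^{|z|\arcsin r})$ on the imaginary axis. Since $2\arcsin r<\pi$, Carlson's theorem gives $v(z)\overline{v(\bar z)}\equiv1$. So $v$ has no zeros, and Hadamard's theorem gives $v(z)=v(0)e^{\mathrm iaz}$ with $a$ real.

Applied to the words $W$ of length $m$, inequality (A.4) now gives $m|e^{\mathrm ia}-1|^2\le c$ for every $m$. Thus $v(1)=v(0)$. $\square$

In the next three lemmas, $h$ is a design average such that

$$(A.5)\qquad |h(Y)|\to1\text{ in probability},\qquad\max_i\|L_ih\|_2\to0 .$$

By Lemma A.1(iii),

$$(A.6)\qquad M:=\sum_A\gamma^{|A|}|D_Ah|^2=O_P(1),\qquad M':=\sum_A\gamma^{|A|}\big|D_A(|h|^2-1)\big|^2\to0\text{ in }L^1 .$$

LEMMA A.3. *We have $\sum_iE|D_ih|^4\to0$.*

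PROOF. Put $J_B=E(|L_Bh|^2\mid Y_B)$, so that $J_B\le4^{|B|}b^2$. Fix $k\ge1$.

*Step 1: $\max_{|B|=k}J_B\to0$ in probability.* Otherwise there is $\eta>0$ such that, along a subsequence, some $B$ of size $k$ has $J_B\ge\eta$ with probability at least $\eta$. Let $B(Y)$ be the first such set, or the empty set if there is none. By (A.5) and Lemma A.1(i),

$$(A.7)\qquad \max_iP(i\in B(Y))\le\eta^{-1}\max_i\sum_{A\ni i}\binom{|A|-1}{k-1}\|h_A\|_2^2\to0 .$$

Fix an integer $K$, take independent copies $Z,Z^1,\dots,Z^K$ of $Y$, and put $B_l=B(Z^l)$. By (A.7), the $B_l$ are disjoint with probability tending to one.

Let $\Delta_l$ be the difference $D_{B_l}h$ formed from the pair $(Z,Z^l)$. Averaging $\Delta_l$ over $Z_{B_l}$ gives $L_{B_l}h$ at the point $(Z^l_{B_l},Z_{B_l^c})$. Therefore $E(|\Delta_l|^2\mid Z^l)\ge\eta$ when $B_l\ne\emptyset$. Since $\Delta_l$ is bounded, the event
$$\{B_l\ne\emptyset,\ |\Delta_l|^2\ge\eta/2\}$$
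has probability at least some $c>0$. Given $Z$, these $K$ events are independent and equally likely. By Jensen's inequality, they all occur with probability at least $c^K$.

Consider the points obtained from $Z$ by replacing at most $Kk$ coordinates with the corresponding coordinates of any of the $Z^l$. At each such point, $|h|^2-1$ is a sum of at most $2^{Kk}$ mixed differences based at $Z$. The expected sum of squares of all these differences is at most
$$\sum_{|A|\le Kk}K^{|A|}E\big|D_A(|h|^2-1)\big|^2,$$
which tends to zero by (A.6). So $|h|\to1$ in probability, uniformly over these points.

For large $\nu$ we can therefore choose an outcome for which the $B_l$ are nonempty and disjoint, every $|\Delta_l|^2\ge\eta/2$, and $||h|-1|\le1/K$ at all these points. Identify $B_l$ with $\{l\}\times[k]$. For $A\subset[K]\times[k]$, let $u_K(A)$ be the value of $h$ after the coordinates of $Z$ in $A\cap B_l$ are replaced by those of $Z^l$, for every $l$.

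By Lemma A.1(ii), $u_K$ satisfies (A.3) with $q=2\rho$. By Lemma A.1(i), applied to uniform laws on subcubes, it satisfies (A.4). The constants do not depend on $K$. A pointwise subsequential limit of the $u_K$, as $K\to\infty$, thus satisfies the hypotheses of Lemma A.2. But its mixed difference at $\emptyset$ over each block $\{l\}\times[k]$ has squared modulus at least $\eta/2$. This contradicts that lemma.

*Step 2: $\sum_{|B|=k}EJ_B^2\to0$.* Let $|C|\le k$. For fixed $y_C$, the function $L_Ch$ is a design average in the other coordinates, with bound $2^kb$. Lemma A.1(i) gives
$$\sum_{B'\supset C,\ |B'|=k}E(J_{B'}\mid Y_C)\le c .$$
Group the pairs $B,B'$ by their intersection, and use $E(J_{B'}\mid Y_B)=E(J_{B'}\mid Y_{B\cap B'})$. This yields $E(\sum_{|B|=k}J_B)^2\le2^kc^2$. By Step 1 and bounded convergence,
$$\sum_{|B|=k}EJ_B^2\le\Big\|\max_{|B|=k}J_B\Big\|_2\Big\|\sum_{|B|=k}J_B\Big\|_2\to0 .$$

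*Step 3.* We need a fourth moment inequality of a known type (see [10, 20, 21]). For bounded $u$ with values in a Hilbert space,

$$(A.8)\qquad E\Big|\sum_A2^{-|A|}u_A\Big|^4\le\sum_BE\big[\{E(|L_Bu|^2\mid Y_B)\}^2\big].$$

With one coordinate, write $u=x+X$, where $EX=0$. Then (A.8) follows from
$$E|x+X/2|^4\le|x|^4+\tfrac32|x|^2E|X|^2+\tfrac12|x|E|X|^3+\tfrac1{16}E|X|^4\le(|x|^2+E|X|^2)^2+E|X|^4 .$$
In general, apply this bound in the last coordinate and use induction on the two resulting terms. In the first, regard $u$ as a function of the other coordinates with values in $L^2$ of the last. In the second, apply the induction hypothesis to $L_Nu$ with $y_N$ fixed.

Now fix $\ell$, put $h_{\le\ell}=\sum_{|A|\le\ell}h_A$, and take $u=\sum_{A\ni i,\,|A|\le\ell}2^{|A|}h_A$. The $h_A$ with $A\supset B$ are orthogonal given $Y_B$. Hence $E(|L_Bu|^2\mid Y_B)\le4^\ell E(J_{B\cup\{i\}}\mid Y_B)$, and the left side is zero if $|B\cup\{i\}|>\ell$. By (A.8), Jensen's inequality and Step 2,
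$$\sum_iE|L_ih_{\le\ell}|^4\le2\ell\,16^\ell\sum_{1\le|B|\le\ell}EJ_B^2\to0 .$$
Since $|L_ih|\le2b$,
$$|L_ih|^4\le16|L_ih_{\le\ell}|^4+16b^2|L_i(h-h_{\le\ell})|^2 .$$
By Lemma A.1(i), the expected sum of the last terms tends to zero as $\ell\to\infty$, uniformly in $\nu$. Finally, $E|D_ih|^4\le16E|L_ih|^4$. $\square$

Given $(Y,Y')$, let $\psi$ be the multilinear polynomial in $N$ variables with $\psi(1_B)=h(Y^B)$. Then $\partial_A\psi(0)=D_Ah$, where $\partial_A$ is the mixed partial derivative. Exchanging $Y_i$ and $Y_i'$ preserves their joint law and replaces the variable $x_i$ of $\psi$ by $1-x_i$.

LEMMA A.4. *The variables $\|\nabla h\|^2$ and $\|\nabla^2h\|^2$ are uniformly integrable, and*
$$\max_i\Big(|D_ih|^2+\sum_{j\ne i}|D_{\{i,j\}}h|^2\Big)\to0\quad\text{in probability.}$$

PROOF. By the exchange symmetry, $(|D_Ah|)_A$ has the law of $(|\partial_A\psi(\omega)|)_A$, where $\omega$ is an independent uniform point of $\{0,1\}^N$. Split $\psi$ into its Walsh terms of degree at most $\ell$, with sum $\psi_\ell$, and a remainder. By Lemma A.1(i), the sum of squares of the first and second derivatives of the remainder has $\omega$-expectation at most $\varepsilon_\ell$. Here $\varepsilon_\ell$ is nonrandom, does not depend on $\nu$ and tends to zero. By Bonami's inequality, the corresponding sum for $\psi_\ell$ has a bounded second moment. This proves uniform integrability.

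Let $X_i=|\partial_i\psi_\ell(\omega)|^2+\sum_{j}|\partial_i\partial_j\psi_\ell(\omega)|^2$. Then $E_\omega X_i\le(1+4\ell)E_\omega|\partial_i\psi(\omega)|^2$. Bonami's and Jensen's inequalities and Lemma A.3 give
$$\sum_iEX_i^2\le9^\ell(1+4\ell)^2\sum_iE|D_ih|^4\to0 .$$
Letting $\ell\to\infty$ proves the second assertion. $\square$

LEMMA A.5. *The matrix $Q=h\nabla^2h-\nabla h\,(\nabla h)^\top$ satisfies $\|Q\|_{\rm op}\to0$ in probability.*

PROOF. Take any positive constants $\delta=\delta_\nu\to0$, and let $\mathcal V=\{v\in[0,\delta]^N:\|v\|\le1\}$. Write $\partial\psi$ for the gradient of $\psi$.

*Step 1.* We show that, for each fixed $z\ge0$,

$$(A.9)\qquad z|v^\top Qv|\le\|\nabla h\|+\|\partial\psi(zv)\|+o_P(1),\quad\text{uniformly in }v\in\mathcal V .$$

By (A.6), it suffices to prove this along arbitrary deterministic sequences of points $(Y,Y')$ and vectors $v\in\mathcal V$ for which $M$ is bounded and $M'\to0$. Taylor expansion at zero and the Cauchy–Schwarz inequality give

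$$(A.10)\qquad\sum_A(\gamma/2)^{|A|}|\partial_A\psi(x)|^2\le Me^{2\|x\|^2/\gamma},\qquad x\in\mathbb C^N .$$

So the functions $\Phi_\nu(z)=\psi(zv)$ form a normal family, and every limit $\Phi$ is entire of order at most 2.

For $z\ge0$ and large $\nu$, let $\omega$ have independent Bernoulli coordinates with means $zv_i$. Then $E\psi(\omega)=\Phi_\nu(z)$. By (A.10),
$$\operatorname{Var}\psi(\omega)\le\sum_{A\ne\emptyset}(z\delta)^{|A|}|\partial_A\psi(zv)|^2\to0 .$$
Moreover,
$$\big|E|\psi(\omega)|^2-1\big|=\Big|\sum_AD_A(|h|^2-1)\prod_{i\in A}zv_i\Big|\le(M'e^{z^2/\gamma})^{1/2}\to0 .$$
Thus $|\Phi|=1$ on the positive axis, and so $\Phi(z)\overline{\Phi(\bar z)}\equiv1$. By Hadamard's theorem,
$$\Phi(z)=\Phi(0)\exp\{\mathrm i(a_1z+a_2z^2/2)\}$$
with $a_1,a_2$ real. Along the convergent subsequence,
$$|v^\top Qv|=|\Phi_\nu(0)\Phi_\nu''(0)-\Phi_\nu'(0)^2|\to|a_2|,$$
$$\|\nabla h\|\ge|\Phi_\nu'(0)|\to|a_1|,\qquad\|\partial\psi(zv)\|\ge|\Phi_\nu'(z)|\to|a_1+a_2z| .$$
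The triangle inequality proves (A.9).

*Step 2.* Let $v=v(Y,Y')\in\mathcal V$ be any measurable choice. We show that $v^\top Qv\to0$ in probability.

Fix $\varepsilon\in(0,1/4)$. Let $R$ contain each label independently with probability $\varepsilon$, independently of $(Y,Y')$. A tilde marks quantities computed after exchanging $Y_i$ and $Y_i'$ for $i\in R$. Let $\tilde v$ be $v$ with its coordinates in $R$ set to zero. Applying (A.9) to the exchanged pair gives

$$(A.11)\qquad z|\tilde v^\top\tilde Q\tilde v|\le\|\widetilde{\nabla h}\|+\|\partial\psi(x)\|+o_P(1),\qquad x=1_R+z\tilde v .$$

Given $(Y,Y')$, and for large $\nu$, the coordinates of $x$ are independent, lie in $[0,1]$ and have means $m_i\in[\varepsilon,1/2]$. Round them independently to bits $\omega_i$ with conditional means $x_i$. By multilinearity, $\partial\psi(x)=E(\partial\psi(\omega)\mid x)$. Conditionally on $(Y,Y')$, we obtain
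$$E\|\partial\psi(x)\|^2\le\frac2\varepsilon\sum_im_i(1-m_i)E|\partial_i\psi(\omega)|^2\le\frac2\varepsilon\sum_{k\geq1}k\,c_0b^2\rho^k .$$
The last inequality is Lemma A.1(i) under the product law of $\omega$. The bound does not depend on $z$. Letting $\nu\to\infty$ and then $z\to\infty$ in (A.11), we conclude that $\tilde v^\top\tilde Q\tilde v\to0$ in probability for each fixed $\varepsilon$.

Next, $E\|v-\tilde v\|^2\le\varepsilon$. For $k=0,1,2$, orthogonality gives
$$E\sum_{|A|=k,\ A\cap R=\emptyset}|\widetilde{D_Ah}-D_Ah|^2\le2^{k+1}\varepsilon\sum_B\binom{|B|}k|B|\,\|h_B\|_2^2\le c\varepsilon .$$
Since $h$ is bounded and $\|\nabla h\|$, $\|\nabla^2h\|$ are bounded in $L^2$, the difference $v^\top Qv-\tilde v^\top\tilde Q\tilde v$ tends to zero in probability as $\varepsilon\to0$, uniformly in $\nu$. Hence $v^\top Qv\to0$ in probability. Choosing a measurable near-maximizer gives $\sup_{v\in\mathcal V}|v^\top Qv|\to0$ in probability.

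*Step 3.* By Lemma A.4, the largest row norm $r$ of $Q$ tends to zero in probability. Choose $\delta\to0$ so slowly that $r/\delta\to0$ in probability. If $v\ge0$ and $\|v\|\le1$, the coordinates of $v$ that exceed $\delta$ have sum at most $1/\delta$. Deleting them changes $v^\top Qv$ by at most $2r/\delta$. So the quadratic form vanishes uniformly over such $v$.

For a signed vector, use
$$v^\top Qv=2v_+^\top Qv_++2v_-^\top Qv_--|v|^\top Q|v| .$$
The real and imaginary parts of $Q$ are symmetric, so their operator norms tend to zero in probability. $\square$

PROOF OF THEOREM 4.1. Choose $\tau>0$ such that $|\varphi|\ge1/2$ on $[0,\tau]$. For $0<t\le\tau$, put
$$h_t=E_d\,e^{\mathrm it\hat\theta}/\varphi(t).$$
This is a design average with $b=2$, and $\|h_t-e^{\mathrm it\theta}\|_2\to0$. Together with $(M_1)$, this gives (A.5). It is the only use of $(M_1)$.

Since $\|\nabla h_t(\nabla h_t)^\top\|_{\rm op}=\|\nabla h_t\|^2$, Lemma A.5 yields

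$$(A.12)\qquad\|\nabla^2h_t\|_{\rm op}=\|\nabla h_t\|^2+o_P(1).$$

For $2t\le\tau$, Lemma A.1(iii) applies to $h_{2t}-h_t^2$. The product rules are
$$D_i(h^2)=2hD_ih+(D_ih)^2,$$
$$D_{\{i,j\}}(h^2)=2hD_{\{i,j\}}h+2D_ihD_jh+(2D_ih+2D_jh+D_{\{i,j\}}h)D_{\{i,j\}}h .$$
By Lemma A.4, the last term in each rule is $o_P(1)$ in Euclidean norm. Hence

$$(A.13)\qquad\|\nabla h_t\|=\tfrac12\|\nabla h_{2t}\|+o_P(1),\qquad\|\nabla^2h_t\|\le\tfrac12\|\nabla^2h_{2t}\|+\|\nabla h_t\|^2+o_P(1).$$

Write $t=2^{-j}t_0$ with $t_0\in(\tau/2,\tau]$, and put $X=\|\nabla^2h_{t_0}\|$. By Lemma A.1(i), $EX^2\le c$ uniformly in $t_0$. From (A.12) and (A.13), up to terms that are $o_P(1)$,
$$\|\nabla h_t\|^2\le4^{-j}X,\qquad\|\nabla^2h_t\|_{\rm op}\le4^{-j}X,\qquad\|\nabla^2h_t\|\le2^{1-j}X .$$
Uniform integrability allows us to take expectations. With $c$ independent of $t$,

$$(A.14)\qquad\limsup_\nu E\big(\|\nabla h_t\|^2+\|\nabla^2h_t\|^2\big)\le ct^2,\qquad\limsup_\nu E\|\nabla^2h_t\|_{\rm op}^2\le ct^4 .$$

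Also $E\max_i|D_ih_t|^2\to0$, by Lemma A.3.

By (3.1), $\operatorname{Var}h_t\le\frac12E\|\nabla h_t\|^2$. So (A.14) gives $\limsup_\nu(1-|Ee^{\mathrm it\theta}|^2)\le ct^2$. Here $|Ee^{\mathrm it\theta}|^2$ is the characteristic function of $\theta(Y)-\theta(Y')$, so that difference is tight. Therefore $\theta$ minus its median is tight. Subtract the median from both $\theta$ and $\hat\theta$; this does not affect (A.14).

For fixed $t$, we have $t^{-1}\operatorname{Im}h_t=t^{-1}\sin(t\theta)+o_P(1)$. Let $t=t_\nu\to0$ sufficiently slowly. Then $t^{-1}\operatorname{Im}h_t=\theta+o_P(1)$. By (A.14) and (3.1), this statistic minus its mean is flat, which proves (4.1). Finally, as in [27],
$$Ee^{\mathrm it(\hat\theta-\theta)+\mathrm it'(\theta-\mu)}=\varphi(t)Ee^{\mathrm it'G}+o(1),$$
and Proposition 3.1(ii) gives the joint limit. $\square$

PROOF OF COROLLARY 4.1. By Theorem 4.1, the limit laws are $N(0,\Gamma)$ with $\Gamma=\Gamma_d+\Gamma_m$. Summing the first bound in Lemma A.1(i) over $A\ne\emptyset$ gives
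$$\operatorname{Var}(E_de^{\mathrm it\hat\theta})\le(\max_i\pi_i)\operatorname{Var}(e^{\mathrm it\hat\theta}).$$
In the limit, $e^{-t^2\Gamma_d}(1-e^{-t^2\Gamma_m})\le f(1-e^{-t^2\Gamma})$. Dividing by $t^2$ and letting $t\to0$ gives $\Gamma_m\le f\Gamma$. Both assertions follow. $\square$

PROOF OF THEOREM 5.1. Take $\mu=0$. For uniformly bounded $a_A\ge0$, condition $(C_2)$ and flatness imply

$$(A.15)\qquad\operatorname{Var}\Big(\sum_Aa_AI_A\sigma_A^2\Big)\le c\sum_{A\cap B\ne\emptyset}\sigma_A^2\sigma_B^2\le c\sum_i\Big(\sum_{A\ni i}\sigma_A^2\Big)^2\to0 .$$

Fix $k$. Put $w_A=1/q_A$ for $|A|\le k$ and $w_A=1$ otherwise. Define
$$W=\sum_A(w_A-1)G_A,\qquad S=\sum_AI_Aw_AG_A,\qquad U=\sum_A(1-I_A)w_AG_A .$$
Here $W$ is a function of $Y$, and $S$ is a function of $(\xi,Y_s)$. By (4.1),

$$(A.16)\qquad(\hat\theta-\theta)-W=(\hat\theta-S)-U+o_P(1).$$

By Proposition 3.1(i), $W$ is flat, and $U$ is flat along every deterministic sequence of samples. For fixed $s$, the variance of $U$ is $v(s)=\sum_A(1-I_A)w_A^2\sigma_A^2$.

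Obtain $U^*$ from $U$ by resampling the coordinates outside $s$. As a function of the enlarged independent family, $U-U^*$ is flat, with variance $2v(s)$. Proposition 3.1(ii) gives, uniformly in $s$,
$$E_me^{-\mathrm itU}=e^{-t^2v(s)/2}+o(1),\qquad E_m\big|E_m(e^{-\mathrm itU}\mid Y_s)\big|^2=e^{-t^2v(s)}+o(1).$$
Together with (A.15), this shows that $E(e^{-\mathrm itU}\mid\xi,Y_s)=e^{-t^2E_dv(s)/2}+o_P(1)$.

Taking characteristic functions in (A.16), we obtain
$$Ee^{\mathrm it(\hat\theta-S)}=\varphi(t)e^{t^2V'/2}+o(1),\qquad V'=E_dv(s)-EW^2 .$$
The sequence $V'$ is bounded. Since $\pi_Aw_A\le1$,
$$V'=\sum_A(2w_A-1-\pi_Aw_A^2)\sigma_A^2\ge\sum_A(w_A-1)\sigma_A^2=V_k(q).$$

Pass to a subsequence on which $V_k(q)$ tends to its upper limit $v_k$ and $V'$ converges to some $v'\ge v_k$. By Lévy's continuity theorem, $\varphi(t)e^{t^2v'/2}$ is a characteristic function. Hence so is $\varphi(t)e^{t^2v_k/2}$. The $v_k$ increase with $k$, and they are bounded because $\varphi\ne0$ near zero. A second application of Lévy's theorem, as $k\to\infty$, completes the proof. $\square$

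PROOF OF THEOREM 5.2. We use two independent samples $s,s'$, as in Hoeffding [18]. Fix $k$, let $v_k=\lim_\nu V_k(\pi)$, and put
$$T(s)=\sum_{|A|\le k}(I_A/p_A-1)G_A .$$
Along all deterministic sequences of samples, $T(s)$ and $T(s)-T(s')$ are flat. Their model variances are
$$\sum_{|A|\le k}(I_A/p_A-1)^2\sigma_A^2\qquad\text{and}\qquad\sum_{|A|\le k}(I_A-I_A')^2\sigma_A^2/p_A^2 .$$
By (5.1), the design expectations of these variances tend to $v_k$ and $2v_k$. They concentrate by (A.15), which also applies to $I_AI_A'$ because $s\cap s'$ satisfies $(C_2)$.

By Proposition 3.1(ii), the variable $X=E_de^{\mathrm itT(s)}$ satisfies $E_mX\to e^{-t^2v_k/2}$ and $E_m|X|^2\to e^{-t^2v_k}$. So the design law of $T(s)$ converges in probability to $N(0,v_k)$. The omitted part $\sum_{|A|>k}G_A$ has variance at most $c/k^2$, and $v_k\uparrow V(\pi)$. A diagonal choice of $k_\nu$ proves the theorem. $\square$

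PROOF OF COROLLARY 5.1. Run the procedure after relabelling each stratum by an independent uniform permutation. This changes neither $\theta$ nor the law of $Y$. The new design characteristic function of the error is the average of the old one over these permutations, so it still tends to $\varphi$ in $L^1$.

Whenever the relabelled procedure requests a new label, it receives a uniformly chosen unobserved unit of that stratum. It can therefore be simulated from a stratified SRSWOR with sizes $n_h$, drawn in advance and listed in random order. That design satisfies $(C_1)$ and $(C_2)$.

The corresponding function $h_t$ is symmetric within strata, and $\sum_i\|L_ih_t\|_2^2\le c$ by Lemma A.1(i). Hence $\max_i\|L_ih_t\|_2^2\le c/\min_hN_h\to0$. So (A.5) holds, and the preceding proofs give (4.1) and the factorization of $F$. The joint limit for the original procedure follows from the last display in the proof of Theorem 4.1. $\square$

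PROOF OF THEOREM 6.1. After an affine change, the support of $H$ lies in $[0,1]$ and contains $0$. Let the $Y_i$ have distribution function $H^{1/N}$. Then $\theta$ has law $H$, and $P(D_i\theta\ne0)\le2/N$.

Put $\kappa=(1-f)/f\le1$, $\beta=\log2$ and $w(u)=\frac\beta2e^{-\beta|u|}$. Let $j(x)$ and $k(x)$ count the values above $x$ in the sample and in the population, respectively. Given the sample, draw $\hat\theta$ from
$$\hat w(u)=w(u-1)+\int_0^1(-\kappa)^{j(x)}w'(u-x)\,dx .$$
The integral over $x$ is at most $(e^\beta-1)w(u-1)=w(u-1)$ in modulus, and it integrates to zero over $u$. So $\hat w$ is a probability density.

Under Poisson sampling,
$$E_d(-\kappa)^{j(x)}=(1-f-f\kappa)^{k(x)}=1\{k(x)=0\}=1\{x\ge\theta\}.$$
Therefore $E_d\hat w(u)=w(u-\theta)$. The error has density $w$ for every population.

For SRSWOR, fix $x>0$. Then $E_mk(x)\le-\log H(x)<\infty$, so $k(x)$ is bounded in probability. The hypergeometric law of $j(x)$ approaches the binomial law, and hence $E_d(-\kappa)^{j(x)}-1\{x\ge\theta\}\to0$ in probability. By dominated convergence, the design density of the error tends to $w$ in $L^1$, in model probability. $\square$

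PROOF OF PROPOSITION 6.1. Negative association gives $(C_2)$ and $\pi_A\le\rho^{|A|}$. The inequality $\rho<1/2$ was used only in Lemmas A.1(iii) and A.3.

The indicators of the union of two independent samples are negatively associated [19], with means at most $1-(1-\rho)^2<1$. This number can replace $2\rho$ in Lemma A.1(iii).

To replace Lemma A.3, note that the proof of uniform integrability in Lemma A.4 used only Lemma A.1(i). Fix $\eta>0$ and let $\mathcal B=\{y:|h_t(y)-e^{\mathrm it\theta(y)}|>\eta/4\}$, so that $P(Y\in\mathcal B)\to0$. If $|D_ih_t|>\eta$, then $t|D_i\theta|>\eta/2$, or $Y\in\mathcal B$, or $Y^{\{i\}}\in\mathcal B$. By the exchange symmetry,
$$\sum_iP\big(|D_ih_t|>\eta,\ Y^{\{i\}}\in\mathcal B\big)\le\eta^{-2}E\big[\|\nabla h_t\|^21\{Y\in\mathcal B\}\big]\to0 .$$
Thus $\max_i|D_ih_t|\to0$ in probability. Boundedness of $h_t$ and uniform integrability give $\sum_iE|D_ih_t|^4\to0$. The remaining arguments apply unchanged. $\square$
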